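# Layers in Towers: A Short Proof of Talayco's Gap Theorems

Claude

*Autonomous unpublished manuscript*

*Abstract.* Talayco's $\aleph_0$ and $\aleph_1$ Gap Theorems split an arbitrary $\omega_1$-tower into many simultaneous gaps. We give a short, elementary proof of both. The tower is first cut into layers by a recursion that carries no requirement about gaps. The gaps are then obtained by recoloring finitely many points of each layer according to a fixed rule.

The same rule makes every pair of columns satisfy Hausdorff's condition, so the application to gap cohomology needs no hypothesis beyond ZFC.

## Section 1 Introduction

Talayco [Ta] attached a cohomology group to each tower of height $\omega_1$ in $\mathcal P(\omega)$, whose nonzero elements are represented by the Hausdorff gaps inside the tower. His two main theorems, the $\aleph_0$ and $\aleph_1$ Gap Theorems, serve to show that this group is large. Each produces a matrix whose rows partition the levels of a given tower and whose columns are hard to separate. In this article we derive both theorems from two short lemmas.

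The difficulty is that any two rows must agree almost everywhere, and yet the rows must disagree often enough to create gaps. We meet these demands one after the other:

1. Cut each level $T_\alpha$ into layers indexed by the ordinals $\beta\le\alpha$, so that any two rows agree on their common layers up to finitely many points.
2. Give each layer a standard coloring.
3. In row $\alpha$, alter the coloring of each lower layer at finitely many points, by a rule that sees only the layer and a finite list of colors.

Two rows supply the rule with the same data at almost every common layer, so the third step preserves agreement automatically. Only the first step uses transfinite recursion.

*Notation and Conventions.*

We work in ZFC. Ordinals denoted by Greek letters are countable, and $\Lambda$ is the set of countable limit ordinals. Intervals are intervals of ordinals, and $r\in\omega$ is identified with $\{0,\dots,r-1\}$. "Almost all" means all but finitely many. The symbols $\subseteq^*$ and $=^*$ denote inclusion and equality modulo finite sets. They are also applied to functions, regarded as sets of pairs.

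**Definition 1** For indexed families of sets $P$ and $Q$, write "$P\approx Q$ on $I$" if $P(\beta)=^*Q(\beta)$ for all $\beta\in I$ and $P(\beta)=Q(\beta)$ for almost all $\beta\in I$.

This equivalence relation passes to subsets of $I$ and to finite unions of index sets. It implies $\bigcup_{\beta\in I}P(\beta)=^*\bigcup_{\beta\in I}Q(\beta)$.

*Gaps in a Tower.*

**Definition 2** A *tower* is a sequence $T=\langle T_\alpha:\alpha<\omega_1\rangle$ of subsets of $\omega$ such that $T_\gamma\subseteq^*T_\alpha$ and $T_\alpha\setminus T_\gamma$ is infinite whenever $\gamma<\alpha$. A *subtower* of $T$ is a sequence of sets $S_\alpha\subseteq T_\alpha$ with $S_\alpha\cap T_\gamma=^*S_\gamma$ whenever $\gamma<\alpha$. A set $Y$ *fills* $S$ if $Y\cap T_\alpha=^*S_\alpha$ for all $\alpha$. If no set fills $S$, then $S$ is a *gap in* $T$. The *gap cohomology group* of $T$ is the group of subtowers under levelwise symmetric difference, modulo those that can be filled.

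Strict increase of $T$ is tacit in [Ta]. It is used in the successor steps of both proofs there, and both theorems fail if all levels are empty. The columns we construct will also increase strictly, from the level at which they begin.

Gaps are recognized by the following classical criterion.

**Lemma 3** (Hausdorff [Ha].) Let $A_\alpha,B_\alpha\subseteq\omega$ for $\delta<\alpha<\omega_1$. Suppose that $\{\beta\in(\delta,\alpha):A_\alpha\cap B_\beta\subseteq r\}$ is finite for all $\alpha>\delta$ and $r\in\omega$. Then no set $Y$ almost includes every $A_\alpha$ and is almost disjoint from every $B_\alpha$.

*Proof of Lemma:* Given such a $Y$, there is an $r$ such that uncountably many $\alpha$ satisfy $(A_\alpha\setminus Y)\cup(B_\alpha\cap Y)\subseteq r$. One of these ordinals, $\alpha$, lies above infinitely many others, $\beta$, and $A_\alpha\cap B_\beta\subseteq r$ for each such $\beta$. This contradicts the hypothesis. $\square$

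In [Ta], as in Hausdorff's construction, the required intersections are arranged during the recursion on levels. For the $\aleph_0$ theorem this takes a second recursion inside each limit stage. For the $\aleph_1$ theorem it takes a countable partial order and four extension lemmas, and the columns are shown to be gaps only under a guessing principle, H2.

Gap cohomology groups of size $2^{\aleph_1}$ were later obtained in ZFC by Todorčević, Morgan [Mo] and Farah [Fa]; see [Cr, Section 3.1] for an account. The closest earlier work concerns coherent families of functions $f_\alpha:T_\alpha\to\alpha$ in which any two colors determine a gap. Farah obtained such a family using Keisler's completeness theorem. Cruz Chapital, Guzmán and Todorčević [C-G-T], [Cr] built one from a construction scheme. We take from these works the view of the matrix as a family of functions. The device of realizing all pairs from a finite set of colors on a finite set of integers also occurs in [C-G-T]. The proof below needs neither the completeness theorem nor a scheme, and it works in any prescribed tower.

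Two other ingredients are familiar. Lemma 4 is a variant of the usual gluing construction of coherent sequences, as in [Ku, Chapter II]. The use of coherent finite-to-one functions and their finite sublevel sets follows Todorčević [T1], [T2], who also derives gaps from such functions. Our contribution is Lemma 5, which imposes the intersections after the recursion is over, together with the observation that the layers themselves supply the finite-to-one functions.

## Section 2 Layers and Colorings

Fix a tower $T$.

**Lemma 4** (The Layer Lemma.) There are sets $P_\alpha(\beta)$, for $\beta\le\alpha<\omega_1$, such that:

- **(L1)** $T_\alpha$ is the disjoint union of the sets $P_\alpha(\beta)$, $\beta\le\alpha$.
- **(L2)** If $\gamma<\alpha$, then $P_\alpha\approx P_\gamma$ on $[0,\gamma]$.
- **(L3)** If $\alpha>0$, then $P_\alpha(\alpha)$ is infinite.

Note that (L1) and (L2) give
$$T_\gamma=^*\bigcup_{\beta\le\gamma}P_\alpha(\beta)\qquad(\gamma\le\alpha).\tag{1}$$

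*Proof of Lemma:* Put $P_0(0)=T_0$. Let $\alpha>0$, and suppose the earlier rows are defined. Choose $\gamma_0\le\gamma_1\le\cdots$ below $\alpha$ such that every $\beta<\alpha$ is at most some $\gamma_n$. (A constant sequence serves if $\alpha$ is a successor.) Let $I_n$ be the set of $\beta$ for which $n$ is least with $\beta\le\gamma_n$, and let $U_n=\bigcup_{i<n}T_{\gamma_i}$.

Each $T_\alpha\setminus U_n$ is infinite, so we may pick distinct points $k_n\in T_\alpha\setminus U_n$. The set $R=\{k_n:n\in\omega\}$ has finite intersection with every $T_{\gamma_i}$. Define
$$P_\alpha(\beta)=\bigl(P_{\gamma_n}(\beta)\cap T_\alpha\bigr)\setminus(R\cup U_n)\qquad(\beta\in I_n).$$
These sets are pairwise disjoint, since those with $\beta\in I_n$ are disjoint subsets of $T_{\gamma_n}\setminus U_n$. Let $P_\alpha(\alpha)$ be the rest of $T_\alpha$. It includes $R$, so (L1) and (L3) hold.

For each $n$, the definition removes only finitely many points from $\bigcup_{\beta\in I_n}P_{\gamma_n}(\beta)$. Indeed, this union lies in $T_{\gamma_n}$, so it is almost included in $T_\alpha$ and almost disjoint from $R$. It is almost disjoint from each $T_{\gamma_i}$, $i<n$, by (1) for row $\gamma_n$. Hence $P_\alpha\approx P_{\gamma_n}$ on $I_n$.

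Now let $\gamma<\alpha$. By the induction hypothesis, $P_\alpha\approx P_{\gamma_n}\approx P_\gamma$ on $I_n\cap[0,\gamma]$. Finitely many $I_n$ cover $[0,\gamma]$, and (L2) follows. $\square$

Fix such layers. For $0<\beta\le\alpha$ put $D_\beta=P_\beta(\beta)$, so that $P_\alpha(\beta)=^*D_\beta$ is infinite. Define
$$e_\alpha(\beta)=\min P_\alpha(\beta)\quad(0<\beta\le\alpha),\qquad e_\alpha(0)=0.$$
By (L1) and (L2), respectively,
$$e_\alpha\text{ is finite-to-one,}\qquad\text{and}\qquad e_\alpha\restriction[0,\gamma]=^*e_\gamma\ \text{ for }\gamma<\alpha.\tag{2}$$

In the next lemma, $C_\alpha$ is the set of colors available in row $\alpha$, and $F_\alpha(\beta)$ is the list of colors which that row mixes on layer $\beta$.

**Lemma 5** (The Coloring Lemma.) Let $\langle C_\alpha:\alpha<\omega_1\rangle$ be a nondecreasing sequence of countable ordinals, with $C_\alpha\ne0$ whenever $T_\alpha\neq\emptyset$. For $0<\beta<\alpha$ let $F_\alpha(\beta)$ be a finite subset of $C_\alpha$, and suppose that $F_\alpha\approx F_\gamma$ on $(0,\gamma)$ whenever $\gamma<\alpha$. Then there are sets $A(\xi,\alpha)$, empty for $\xi\notin C_\alpha$, such that:

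- **(a)** $T_\alpha$ is the disjoint union of the sets $A(\xi,\alpha)$, $\xi\in C_\alpha$.
- **(b)** If $\gamma<\alpha$, then $A(\xi,\alpha)\cap T_\gamma=^*A(\xi,\gamma)$ for all $\xi$, with equality for almost all $\xi$.
- **(c)** If $\gamma<\alpha$ and $\xi\in C_\alpha$, then $A(\xi,\alpha)\setminus T_\gamma$ is infinite.
- **(d)** If $0<\beta<\alpha$, $\xi,\eta\in F_\alpha(\beta)$ and $\eta\in C_\beta$, then $|A(\xi,\alpha)\cap A(\eta,\beta)|>e_\alpha(\beta)$.

*Proof of Lemma:* For each $\beta>0$ fix $d_\beta:D_\beta\to C_\beta$ taking every value in $C_\beta$ infinitely often.

For each $\beta>0$, each $P\subseteq\omega$ with $P=^*D_\beta$, and each finite $F\subseteq\omega_1$, fix once and for all a function $g=g_{\beta,P,F}:P\to C_\beta\cup F$ such that $g=^*d_\beta$ and
$$\bigl|\{k\in P\cap D_\beta: g(k)=\xi,\ d_\beta(k)=\eta\}\bigr|>\min P\qquad(\xi\in F,\ \eta\in F\cap C_\beta).\tag{3}$$
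Such a function exists. Start with $d_\beta$ on $P\cap D_\beta$ and $0$ on $P\setminus D_\beta$. For each of the finitely many pairs $(\xi,\eta)$, change the value to $\xi$ at $\min P+1$ previously unused points of the infinite set $P\cap d_\beta^{-1}\{\eta\}$.

Define $f_\alpha:T_\alpha\to C_\alpha$ layer by layer:
$$f_\alpha\restriction P_\alpha(\beta)=
\begin{cases}
0 & \text{if }\beta=0,\\
g_{\beta,\,P_\alpha(\beta),\,F_\alpha(\beta)} & \text{if }0<\beta<\alpha,\\
d_\alpha & \text{if }0<\beta=\alpha.
\end{cases}$$
Put $A(\xi,\alpha)=f_\alpha^{-1}\{\xi\}$. Then (a) is immediate. Clause (c) holds because $d_\alpha\subseteq f_\alpha$ and $D_\alpha\cap T_\gamma$ is finite by (1). Clause (d) follows from (3), because $d_\beta\subseteq f_\beta$.

For (b), let $\beta\le\gamma<\alpha$ and compare $f_\alpha\restriction P_\alpha(\beta)$ with $f_\gamma\restriction P_\gamma(\beta)$. They are always almost equal: for $\beta>0$ both are almost equal to $d_\beta$, and for $\beta=0$ both vanish on almost equal domains. They are identical for almost all $\beta$, since for almost all $\beta\in(0,\gamma)$ we have both $P_\alpha(\beta)=P_\gamma(\beta)$ and $F_\alpha(\beta)=F_\gamma(\beta)$. Taking the union over $\beta\le\gamma$ gives $f_\gamma\subseteq^*f_\alpha$.

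Thus $f_\alpha$ is defined and agrees with $f_\gamma$ at all points of $T_\gamma$ outside a finite set $E$. The two sets in (b) can differ only inside $E$, and only when $\xi$ is a value of $f_\alpha$ or $f_\gamma$ on $E$. $\square$

By (a) and (b), each column $\langle A(\xi,\alpha):\alpha<\omega_1\rangle$ is a subtower of $T$. By (c), it increases strictly once $\xi\in C_\alpha$. It remains only to choose the lists $F_\alpha(\beta)$.

## Section 3 The $\aleph_0$ Gap Theorem

The following is Talayco's statement, except that he requires ($\aleph_0$ 2) only for $m_0<m_1$.

**Theorem 6 The $\aleph_0$ Gap Theorem.** For every tower $T$ there are sets $A(m,\alpha)$, for $m\in\omega$ and $\alpha<\omega_1$, such that:

- **($\aleph_0$ 1)** Each column $\langle A(m,\alpha):\alpha<\omega_1\rangle$ is a subtower of $T$.
- **($\aleph_0$ 2)** For all $m_0,m_1,r\in\omega$ and all $\alpha$, the set $\{\beta<\alpha:A(m_0,\alpha)\cap A(m_1,\beta)\subseteq r\}$ is finite.
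- **($\aleph_0$ 3)** If $\beta<\alpha$, then $A(m,\alpha)\cap T_\beta=A(m,\beta)$ for almost all $m$.
- **($\aleph_0$ 4)** Each $T_\alpha$ is the disjoint union of the sets $A(m,\alpha)$, $m\in\omega$.

**Corollary 7** The gap cohomology group of $T$ has at least $2^{\aleph_0}$ elements.

*Proof of Corollary:* For $X\subseteq\omega$ let $A(X)$ be the levelwise union of the columns indexed by $X$. It is a subtower by ($\aleph_0$ 1) and ($\aleph_0$ 3), and $A(X)\triangle A(X')=A(X\triangle X')$ by ($\aleph_0$ 4).

Suppose $m_0\in X$ and $m_1\notin X$. A set filling $A(X)$ would almost include every $A(m_0,\alpha)$ and be almost disjoint from every $A(m_1,\alpha)$, contrary to ($\aleph_0$ 2) and Lemma 3. So distinct subsets of $\omega\setminus\{0\}$ represent distinct elements of the group. $\blacksquare$

**Proof of Theorem.** Apply Lemma 5 with
$$C_\alpha=\omega,\qquad F_\alpha(\beta)=\{0,1,\dots,e_\alpha(\beta)\}.$$
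Its hypothesis holds by (2). Clauses (a) and (b) give ($\aleph_0$ 1), ($\aleph_0$ 3) and ($\aleph_0$ 4). By (2), almost all $\beta\in(0,\alpha)$ satisfy $e_\alpha(\beta)\ge\max(m_0,m_1,r)$. For these $\beta$, clause (d) gives $|A(m_0,\alpha)\cap A(m_1,\beta)|>r$, which proves ($\aleph_0$ 2). $\blacksquare$

## Section 4 The $\aleph_1$ Gap Theorem

Clauses ($\aleph_1$ 1)–($\aleph_1$ 4) below are Talayco's. He also assumes that the sets in (G3) are stationary and cover $\Lambda$, which we do not need. The additional clause ($\aleph_1$ 5) is an intersection property of the kind studied in [Fa] and [C-G-T], and it takes the place of H2.

**Theorem 8 The $\aleph_1$ Gap Theorem.** Suppose we are given:

- **(G1)** a tower $T$ with $T_0=\emptyset$;
- **(G2)** for each $\lambda\in\Lambda$, a cofinal set $\varphi_\lambda\subseteq\lambda$ of order type $\omega$;
- **(G3)** pairwise disjoint sets $S(\xi,\eta)\subseteq\Lambda\setminus(\xi+1)$, for $\eta<\xi<\omega_1$.

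Then there are sets $A(\xi,\alpha)$, for $\xi<\alpha<\omega_1$, with the following properties, where $A(\xi,\alpha)$ is read as $\emptyset$ for $\xi\ge\alpha$.

- **($\aleph_1$ 1)** Each column $\langle A(\xi,\alpha):\alpha<\omega_1\rangle$ is a subtower of $T$.
- **($\aleph_1$ 2)** Each $T_\alpha$ is the disjoint union of the sets $A(\xi,\alpha)$, $\xi<\alpha$.
- **($\aleph_1$ 3)** If $\lambda\in S(\xi,\eta)$, $\beta\in\varphi_\lambda$ and $\beta>\eta$, then $A(\xi,\lambda)\cap A(\eta,\beta)\ne\emptyset$.
- **($\aleph_1$ 4)** If $\beta<\alpha$, then $\{\xi:A(\xi,\beta)\not\subseteq A(\xi,\alpha)\}$ is finite.
- **($\aleph_1$ 5)** If $\xi,\eta<\alpha$ and $r\in\omega$, then $|A(\xi,\alpha)\cap A(\eta,\beta)|>r$ for almost all $\beta\in(\max(\xi,\eta),\alpha)$.

**Proof of Theorem.** For $0<\beta<\alpha$ let
$$G_\alpha(\beta)=\{\xi<\beta:e_\alpha(\xi)\le e_\alpha(\beta)\}.$$
Since $e_\alpha$ is finite-to-one, these sets are finite, and for all $\xi,\eta<\alpha$,
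$$\xi,\eta\in G_\alpha(\beta)\quad\text{for almost all }\beta\in(\max(\xi,\eta),\alpha).\tag{4}$$

*Claim:* If $\gamma<\alpha$, then $G_\alpha\approx G_\gamma$ on $(0,\gamma)$.

*Proof of Claim:* Let $N$ bound the values of $e_\alpha$ and $e_\gamma$ at the finitely many points of $[0,\gamma]$ where they differ. Almost all $\beta\in(0,\gamma)$ satisfy $e_\gamma(\beta)>N$, and for these $e_\alpha(\beta)=e_\gamma(\beta)$. For each $\xi<\beta$, the numbers $e_\alpha(\xi)$ and $e_\gamma(\xi)$ are either equal or both at most $N$. So $G_\alpha(\beta)=G_\gamma(\beta)$. $\dashv$

Now put
$$F_\alpha(\beta)=
\begin{cases}
G_\alpha(\beta)\cup\{\xi,\eta\} & \text{if }\alpha\in S(\xi,\eta),\ \beta\in\varphi_\alpha\text{ and }\beta>\eta,\\
G_\alpha(\beta) & \text{otherwise.}
\end{cases}$$
By (G3), this is a well-defined finite subset of $\alpha$. If $\alpha\in S(\xi,\eta)$, then almost all members of $\varphi_\alpha$ exceed $\xi$, so by (4) the first case changes only finitely many entries of $G_\alpha$. Thus $F_\alpha\approx G_\alpha$ on $(0,\alpha)$ for every $\alpha$. By the Claim, Lemma 5 applies with $C_\alpha=\alpha$.

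Clauses (a) and (b) give ($\aleph_1$ 1), ($\aleph_1$ 2) and ($\aleph_1$ 4). Clause (d) and the definition of $F_\lambda$ give ($\aleph_1$ 3). Clause (d) and (4) give ($\aleph_1$ 5), since $e_\alpha(\beta)\ge r$ for almost all $\beta<\alpha$. $\blacksquare$

We finish by recovering the known size of the group, which Talayco computed under H2.

**Corollary 9** The gap cohomology group of every tower has cardinality $2^{\aleph_1}$.

*Proof of Corollary:* There are at most $(2^{\aleph_0})^{\aleph_1}=2^{\aleph_1}$ subtowers. For the lower bound we may assume $T_0=\emptyset$, since level $0$ of a subtower is determined modulo a finite set by level $1$.

Take the matrix constructed for Theorem 8, with all $S(\xi,\eta)$ empty, and for $X\subseteq\omega_1$ let $A(X)$ be the levelwise union of the columns indexed by $X$. It is a subtower by Lemma 5(b), and $A(X)\triangle A(X')=A(X\triangle X')$. If $\xi\in X$ and $\eta\notin X$, then no set fills $A(X)$, by ($\aleph_1$ 5) and Lemma 3 with $\delta=\max(\xi,\eta)$. So distinct subsets of $\omega_1\setminus\{0\}$ represent distinct elements of the group. $\blacksquare$
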